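\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}

\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}

\title[The null space of the backprojection operator]{An elementary determination of the null space of the backprojection operator for the spherical mean transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Mc$ be the spherical mean transform with centers on the unit sphere, acting on smooth functions compactly supported in the unit ball of $\Rb^n$, with $n\ge3$ odd. Agrawal, Ambartsoumian, Krishnan and Singhal proved that the null space of the backprojection operator is the range of $(t^{-1}\partial_t)^{n-2}t^{n-2}\Mc$, and that a conjecture of Rubin is false. Their argument rests on earlier range characterizations of $\Mc$. We give a short proof that assumes no range characterization and no inversion formula, and that uses neither hyperbolic equations nor Bessel functions. The preimage is written down explicitly. The difference between its image and the given data is shown to have compactly supported antiderivatives of all orders, and therefore vanishes. The range condition of Finch and Rakesh follows as a corollary.
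\end{abstract}

\maketitle

\section{Introduction and statements of main results}

The aim of this note is to give a short and self-contained proof of a theorem of Agrawal, Ambartsoumian, Krishnan and Singhal \cite{AAKS2}, which describes the null space of the backprojection operator for the spherical mean transform (SMT) in odd dimensions. The other two main results of \cite{AAKS2}, a counterexample to a conjecture of Rubin and a range characterization of SMT, then take a few lines each.

Throughout, $n=2k+3$ with $k\geq0$ an integer, $\Bb$ is the open unit ball in $\Rb^n$, and $\omega_n$ is the area of its boundary $\Sn$. The SMT of $f\in C_c^\infty(\Bb)$ is
\[
\Mc f(\theta,t)=\frac1{\omega_n}\int_{\Sn}f(\theta+t\eta)\dd S(\eta),\qquad \theta\in\Sn,\quad t>0.
\]
It belongs to the space $X=C_c^\infty(\Sn\times(0,2))$. On $X$ we have the derivative $D=\frac1t\frac{\partial}{\partial t}$ and the backprojection operator
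\[
Pg(x)=\frac1{\omega_n}\int_{\Sn}g(\theta,|x-\theta|)\dd S(\theta),\qquad x\in\Bb.
\]
The domain of $\Mc$ is always $C_c^\infty(\Bb)$.

This transform models the data of thermoacoustic and photoacoustic tomography. Inversion formulas can be found in \cite{AER,FPR,H,N,P,R}, and range descriptions in \cite{AFK,AKQ,AN,AAKS1,AK,FR,KK}. In odd dimensions, Finch, Patch and Rakesh \cite{FPR} recovered $f$ as a multiple of $\Delta P(D^{n-3}t^{n-2}\Mc f)$. Rubin \cite{R} derived their formula from the fact that $P(D^{n-3}t^{n-2}\Mc f)$ is a multiple of the Riesz potential
\[
I^2f(x)=\frac1{(n-2)\omega_n}\int_{\Bb}\frac{f(y)}{|x-y|^{n-2}}\dd y .
\]
He raised the question of the injectivity of $P$, and proposed the following converse, which we state for the function spaces used in \cite{AAKS2}.

\begin{conjecture}[\cite{R}]\label{conj}
If $g\in X$ and $P(D^{n-3}t^{n-2}g)\in I^2[C_c^\infty(\Bb)]$, then $g\in\operatorname{Range}(\Mc)$.
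\end{conjecture}

The three theorems below contain Theorems 1.2, 1.3 and 1.4 of \cite{AAKS2}, respectively. Put
\[
\kappa=(-1)^k(n-2)!\,\frac{\omega_{n-1}}{\omega_n}.
\]

\begin{theorem}\label{thm:kernel}
Let $g\in X$. Then $Pg=0$ if and only if $g=D^{n-2}t^{n-2}\Mc f$ for some $f\in C_c^\infty(\Bb)$. In that case one can take
\begin{equation}\label{preimage}
f(x)=-\kappa^{-1}(1-|x|^2)\,P(Dg)(x).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:rubin}
For every non-zero $f\in C_c^\infty(\Bb)$, the function $g=t^{2-n}Dt^{n-2}\Mc f\in X$ satisfies $P(D^{n-3}t^{n-2}g)=0$ and lies outside $\operatorname{Range}(\Mc)$. Thus Conjecture \ref{conj} is false.
\end{theorem}

\begin{theorem}\label{thm:range}
$\operatorname{Range}(\Mc)=\{g\in X: P(D^{n-2}t^{n-2}g)=0\}$.
\end{theorem}

As noted in \cite{AAKS2}, the condition in Theorem \ref{thm:range} goes back to the work of Finch and Rakesh on the wave equation; see the comment after \cite[Theorem 3]{FR}. In \cite{AAKS2}, Theorem \ref{thm:kernel} is deduced from Theorem \ref{thm:range}, which is reduced by the Fa\`a di Bruno formula to the range characterization of \cite{AAKS1}. The proof of the latter uses a cross product identity for Bessel functions, combinatorial identities, and the range theorem of Agranovsky, Kuchment and Quinto \cite[Theorem 11]{AKQ}. Other approaches to the range use the Darboux equation \cite{AN}, or an exterior problem for the wave equation together with the range theorem for the classical Radon transform \cite{KK}.

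We prove Theorem \ref{thm:kernel} directly. Given $g$ with $Pg=0$, we define $f$ by \eqref{preimage}, so that its smoothness is evident. It remains to see that $f$ has compact support (Lemma \ref{lem:boundary}) and that it reproduces $g$ (Lemma \ref{lem:unique}).

Several ingredients are borrowed. The two identities in Lemma \ref{lem:forward} are known \cite{FPR,R,FR}, and the reduction to a polynomial kernel by which we prove them is familiar from work on inversion formulas \cite{FPR,R,AER,H,P}. For data already known to be in the range, \eqref{preimage} is an inversion formula of a known type; compare \cite{N,P}. The idea of extracting moment conditions from the polynomial dependence on $|x|$ near the boundary is taken from \cite[Lemma 2.4]{AAKS2}, and the counterexample is the one constructed in that paper. What appears to be new is the use of the moments to control the support of \eqref{preimage}, the parity argument in Lemma \ref{lem:boundary}, and the iteration in Lemma \ref{lem:unique}. Together these take the place of the range theorems.

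Besides calculus and the Weierstrass approximation theorem, we use four classical facts. The first is that $-\Delta I^2f=f$ for $f\in C_c^\infty(\Bb)$. The second is that spherical harmonics are complete in $L^2(\Sn)$. The third is that, if $u$ is harmonic in $\Bb$ and $Y$ is a spherical harmonic of degree $m$, then
\begin{equation}\label{harmonic}
\int_{\Sn}u(r\eta)Y(\eta)\dd S(\eta)=c\,r^m,\qquad 0<r<1,
\end{equation}
for some constant $c$. This comes from the expansion of $u$ in homogeneous harmonic polynomials \cite[Chapter 5]{ABR}. The fourth is the following (see, for example, \cite{Nat}).

\begin{theorem}[Funk--Hecke]
Let $F\in C([-1,1])$, let $Y$ be a spherical harmonic of degree $m$, and let $\theta\in\Sn$. Then
\[
\int_{\Sn}F(\eta\cdot\theta)Y(\eta)\dd S(\eta)=Y(\theta)\int_{-1}^1F(z)q_m(z)\dd z,
\qquad q_m(z)=\omega_{n-1}\frac{C_m(z)}{C_m(1)}(1-z^2)^k,
\]
where $C_m$ is the Gegenbauer polynomial of degree $m$ and index $(n-2)/2$.
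\end{theorem}

All we need to know about $q_m$ is that it is a polynomial of degree exactly $m+2k$, that $q_m(-z)=(-1)^mq_m(z)$, and that $q_0(z)=\omega_{n-1}(1-z^2)^k$.

\section{Proofs}

We replace $t$ by the variable $s=t^2/2$, which also runs through $(0,2)$. Elements of $X$ are now regarded as functions of $(\theta,s)$, extended by zero to all $s\in\Rb$, and are denoted by capital letters. Then
\[
D=\frac{\partial}{\partial s},\qquad
PG(x)=\frac1{\omega_n}\int_{\Sn}G\bigl(\theta,\tfrac12|x-\theta|^2\bigr)\dd S(\theta).
\]
The operator $D$ is injective on $X$, and $G\in X$ belongs to $DX$ if and only if $\int G(\theta,s)\dd s=0$ for every $\theta$. We write $\Nc f\in X$ for $t^{n-2}\Mc f$. Polar coordinates centered at $\theta$ give, for continuous $\psi$,
\begin{equation}\label{polar}
\int_{\Rb}\Nc f(\theta,s)\psi(s)\dd s=\frac1{\omega_n}\int_{\Bb}f(y)\,\psi\bigl(\tfrac12|y-\theta|^2\bigr)\dd y.
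\end{equation}
For $H\in X$, the Laplacian in $x$ of $H(\theta,\frac12|x-\theta|^2)$ is $nDH+|x-\theta|^2D^2H$. Since $|x-\theta|^2=2x\cdot(x-\theta)+1-|x|^2$, integration in $\theta$ yields
\begin{equation}\label{laplace}
\Delta PH=(n+2x\cdot\nabla)PDH+(1-|x|^2)PD^2H.
\end{equation}

We need three lemmas. The first one contains the ``if'' part of Theorem \ref{thm:kernel}.

\begin{lemma}\label{lem:forward}
If $f\in C_c^\infty(\Bb)$, then $PD^{n-3}\Nc f=\kappa I^2f$ and $PD^{n-2}\Nc f=0$ in $\Bb$.
\end{lemma}

\begin{proof}
Fix $x\in\Bb$. We have $PD^j\Nc f(x)=V^{(j)}(0)$, where $V$ is the smooth function
\[
V(\sigma)=\frac1{\omega_n}\int_{\Sn}\Nc f\bigl(\theta,\tfrac12|x-\theta|^2+\sigma\bigr)\dd S(\theta).
\]
For $y\in\Bb$ put $\rho=|y-x|$ and $a=\frac12(|y|^2-|x|^2)$. By \eqref{polar} and the Funk--Hecke theorem with $m=0$, every $\psi\in C_c(\Rb)$ satisfies
\begin{align*}
\int_{\Rb}V\psi\dd\sigma
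&=\frac1{\omega_n^2}\int_{\Bb}f(y)\int_{\Sn}\psi\bigl(a-(y-x)\cdot\theta\bigr)\dd S(\theta)\dd y\\
&=\frac{\omega_{n-1}}{\omega_n^2}\int_{\Bb}\frac{f(y)}{\rho^{n-2}}\int_{|\sigma-a|<\rho}\psi(\sigma)\bigl(\rho^2-(\sigma-a)^2\bigr)^k\dd\sigma\dd y.
\end{align*}
Hence, for almost every $\sigma$,
\[
V(\sigma)=\frac{\omega_{n-1}}{\omega_n^2}\int_{\{y\in\Bb:\,|\sigma-a|<\rho\}}\frac{f(y)}{\rho^{n-2}}\bigl(\rho^2-(\sigma-a)^2\bigr)^k\dd y.
\]
Let $Q(\sigma)$ be the same expression with the integral taken over all of $\Bb$. It is a polynomial in $\sigma$ of degree at most $2k=n-3$, and $Q^{(n-3)}=\kappa I^2f(x)$.

Now $|a|=\frac12|(y-x)\cdot(y+x)|\le\frac12(1+|x|)\rho$. So on the added set, where $|\sigma-a|\ge\rho$, we have $\rho\le2|\sigma|/(1-|x|)$. On this set $(\rho^2-(\sigma-a)^2)^k=O(\sigma^{2k})$, and the integral of $\rho^{2-n}$ over it is $O(\sigma^2)$. Thus $|V(\sigma)-Q(\sigma)|\le C|\sigma|^{n-1}$, with $C$ independent of $\sigma$, for almost every $\sigma$ and then by continuity for every $\sigma$. Therefore $V^{(j)}(0)=Q^{(j)}(0)$ for $j\le n-2$. The cases $j=n-3$ and $j=n-2$ are the two assertions.
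\end{proof}

\begin{lemma}\label{lem:boundary}
Let $G\in X$, and suppose that $PG$ is harmonic in $\Bb$. Then
\[
\textup{(i)}\ \ PG=0,\qquad \textup{(ii)}\ \ G\in DX,\qquad \textup{(iii)}\ \ PDG\in C_c^\infty(\Bb).
\]
\end{lemma}

\begin{proof}
Choose $r_0\in(0,1)$ such that $G$ vanishes unless $\frac12(1-r_0)^2\le s\le\frac12(1+r_0)^2$. Let $Y$ be a spherical harmonic of degree $m$, and put $G_Y(s)=\int_{\Sn}G(\theta,s)Y(\theta)\dd S(\theta)$. The theorems of Fubini and Funk--Hecke give
\[
\omega_n\int_{\Sn}PG(r\eta)Y(\eta)\dd S(\eta)=\int_{-1}^1G_Y\Bigl(\frac{1+r^2}2-rz\Bigr)q_m(z)\dd z.
\]
If $r_0<r<1$, the argument of $G_Y$ sweeps out an interval containing its support. So for these $r$,
\begin{equation}\label{laurent}
\omega_n\int_{\Sn}PG(r\eta)Y(\eta)\dd S(\eta)
=\frac1r\int_{\Rb}G_Y(s)\,q_m\Bigl(\frac r2+\frac{1/2-s}r\Bigr)\dd s=:L(r).
\end{equation}
The last integral defines $L$ for all $r\ne0$ as a Laurent polynomial, and $L(-r)=(-1)^{m+1}L(r)$. By \eqref{harmonic}, the left side of \eqref{laurent} is of the form $cr^m$ for all $0<r<1$. The Laurent polynomials $L(r)$ and $cr^m$ agree on an interval and have opposite parity, so both are zero. As $Y$ is arbitrary, (i) follows.

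Let $d=m+2k$ be the degree of $q_m$. Taylor's formula at the point $r/2$ gives
\[
0=L(r)=\sum_{j=0}^d\frac{\mu_j}{j!}\,r^{-j-1}q_m^{(j)}(r/2),
\qquad \mu_j=\int_{\Rb}(1/2-s)^jG_Y(s)\dd s.
\]
The highest power of $r$ in $r^{-j-1}q_m^{(j)}(r/2)$ is $r^{d-2j-1}$. These powers are distinct, so $\mu_0=\dots=\mu_d=0$. In particular $\mu_0=0$ for every $Y$. This means that $\int G(\theta,s)\dd s=0$ for every $\theta$, which is (ii).

We have shown that $G_Y$ is orthogonal to all polynomials in $s$ of degree at most $d$. By integration by parts, so is $G_Y'$. Formula \eqref{laurent} depends only on the support condition, so it also holds with $DG$ in place of $G$, and its right side is then zero. Since $r_0$ does not depend on $Y$, we get $PDG(x)=0$ for $r_0<|x|<1$, which is (iii).
\end{proof}

\begin{lemma}\label{lem:unique}
Let $K\in X$. If $PK$ is harmonic in $\Bb$ and $PDK=0$, then $K=0$.
\end{lemma}

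\begin{proof}
By Lemma \ref{lem:boundary}, $PK=0$ and $K=DK_1$ with $K_1\in X$. Thus $PDK_1=PD^2K_1=0$, and \eqref{laplace} shows that $PK_1$ is harmonic. So $K_1$ satisfies the same hypotheses as $K$. Iterating, we find for every $j$ a function $K_j\in X$ with $K=D^jK_j$. Integration by parts now shows that $K(\theta,\cdot)$ is orthogonal on $[0,2]$ to every polynomial. By the Weierstrass theorem, $K=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
If $G=D^{n-2}\Nc f$, then $PG=0$ by Lemma \ref{lem:forward}.

Conversely, let $G\in X$ and $PG=0$. By Lemma \ref{lem:boundary}, $G=DH$ with $H\in X$, and the function
\[
f=-\kappa^{-1}(1-|x|^2)PDG
\]
belongs to $C_c^\infty(\Bb)$. By \eqref{laplace}, $\Delta PH=-\kappa f$. Set $K=H-D^{n-3}\Nc f\in X$. Lemma \ref{lem:forward} gives
\[
\Delta PK=-\kappa f-\kappa\Delta I^2f=0,\qquad PDK=PG-PD^{n-2}\Nc f=0.
\]
Hence $K=0$ by Lemma \ref{lem:unique}, and $G=DH=D^{n-2}\Nc f$.
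\end{proof}

The more general statement \cite[Theorem 2.7]{AAKS2} is an immediate consequence.

\begin{corollary}\label{cor}
Let $G\in X$ and $0\le l\le n-2$. Then $PD^{n-2-l}G=0$ if and only if $G=D^l\Nc f$ for some $f\in C_c^\infty(\Bb)$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:kernel} to $D^{n-2-l}G$, and use the injectivity of $D$ on $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
Take $l=0$ and $G=t^{n-2}g$ in Corollary \ref{cor}.
\end{proof}

We end with the counterexample, for which Lemma \ref{lem:forward} alone suffices.

\begin{proof}[Proof of Theorem \ref{thm:rubin}]
Since $t^{n-2}g=D\Nc f$, we have $P(D^{n-3}t^{n-2}g)=PD^{n-2}\Nc f=0$. This is the Riesz potential of the zero function, so $g$ satisfies the hypothesis of Conjecture \ref{conj}. Suppose that $g=\Mc f_1$ with $f_1\in C_c^\infty(\Bb)$. Then $\kappa I^2f_1=P(D^{n-3}t^{n-2}g)=0$, so $f_1=0$ and $g=0$. The injectivity of $D$ gives $\Nc f=0$. But then $\kappa I^2f=PD^{n-3}\Nc f=0$, and $f=0$, contrary to assumption.
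\end{proof}

\begin{thebibliography}{99}

\bibitem{AFK} M.~Agranovsky, D.~Finch and P.~Kuchment, \emph{Range conditions for a spherical mean transform}, Inverse Probl. Imaging \textbf{3} (2009), 373--382.

\bibitem{AKQ} M.~Agranovsky, P.~Kuchment and E.~T.~Quinto, \emph{Range descriptions for the spherical mean Radon transform}, J. Funct. Anal. \textbf{248} (2007), 344--386.

\bibitem{AN} M.~Agranovsky and L.~V.~Nguyen, \emph{Range conditions for a spherical mean transform and global extendibility of solutions of the Darboux equation}, J. Anal. Math. \textbf{112} (2010), 351--367.

\bibitem{AAKS1} D.~Agrawal, G.~Ambartsoumian, V.~P.~Krishnan and N.~Singhal, \emph{A simple range characterization for spherical mean transform in odd dimensions and its applications}, arXiv:2310.20702 (2023).

\bibitem{AAKS2} D.~Agrawal, G.~Ambartsoumian, V.~P.~Krishnan and N.~Singhal, \emph{On the null space of the backprojection operator and Rubin's conjecture for the spherical mean transform}, arXiv:2406.15815 (2024).

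\bibitem{AK} G.~Ambartsoumian and P.~Kuchment, \emph{A range description for the planar circular Radon transform}, SIAM J. Math. Anal. \textbf{38} (2006), 681--692.

\bibitem{AER} Y.~A.~Antipov, R.~Estrada and B.~Rubin, \emph{Method of analytic continuation for the inverse spherical mean transform in constant curvature spaces}, J. Anal. Math. \textbf{118} (2012), 623--656.

\bibitem{ABR} S.~Axler, P.~Bourdon and W.~Ramey, \emph{Harmonic function theory}, 2nd ed., Graduate Texts in Mathematics, vol.~137, Springer, New York, 2001.

\bibitem{FPR} D.~Finch, S.~Patch and Rakesh, \emph{Determining a function from its mean values over a family of spheres}, SIAM J. Math. Anal. \textbf{35} (2004), 1213--1240.

\bibitem{FR} D.~Finch and Rakesh, \emph{The range of the spherical mean value operator for functions supported in a ball}, Inverse Problems \textbf{22} (2006), 923--938.

\bibitem{H} M.~Haltmeier, \emph{Universal inversion formulas for recovering a function from spherical means}, SIAM J. Math. Anal. \textbf{46} (2014), 214--232.

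\bibitem{KK} P.~Kuchment and L.~Kunyansky, \emph{Half-time range description for the free space wave operator and the spherical means transform}, Inverse Problems \textbf{41} (2025), 035005.

\bibitem{Nat} F.~Natterer, \emph{The mathematics of computerized tomography}, Classics in Applied Mathematics, vol.~32, SIAM, Philadelphia, 2001.

\bibitem{N} L.~V.~Nguyen, \emph{A family of inversion formulas in thermoacoustic tomography}, Inverse Probl. Imaging \textbf{3} (2009), 649--675.

\bibitem{P} V.~P.~Palamodov, \emph{A uniform reconstruction formula in integral geometry}, Inverse Problems \textbf{28} (2012), 065014.

\bibitem{R} B.~Rubin, \emph{Inversion formulae for the spherical mean in odd dimensions and the Euler--Poisson--Darboux equation}, Inverse Problems \textbf{24} (2008), 025021.

\end{thebibliography}

\end{document}
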